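\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fW}{\mathfrak W}
\newcommand{\sd}{\mathsf d}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\ev}{\mathsf{ev}}
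\newcommand{\pt}{\mathsf{pt}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\nv}{\mathsf{nv}}
\newcommand{\inv}[1]{\langle #1\rangle}

\title[Logarithmic descendants of $\PP^1\times\PP^1$]{Logarithmic descendants of $\PP^1\times\PP^1$: product formulas {\it \&} the extent of polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey, Markwig, and Ranganathan proved that counts of rational curves in $\PP^1\times\PP^1$ are piecewise polynomial in their contact orders with the toric boundary, for two families of tangency profiles. We determine how far this property extends in the full descendant theory. Let $V$ be a subspace of the cohomology that contains the point class. The logarithmic descendant invariants with insertions from $V$ are piecewise polynomial, in every genus and in the contact orders along all four sides, if and only if $V$ is isotropic for the Poincar\'e pairing.

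For isotropic $V$ we prove that the product formula, which in general needs the logarithmic Chow ring, computes the invariants on the ordinary moduli space of curves. For all other $V$, a greatest common divisor appears in genus $1$. On arbitrary toric surfaces, the product formula holds up to a universal genus $0$ correction, and the stationary descendant theory is piecewise quasi-polynomial.

\noindent\textbf{MSC 2020 Classification}: 14N35 (primary), 14T90, 14M25, 14N10 (secondary).

\noindent\textbf{Keywords}: logarithmic Gromov--Witten theory, descendants, double ramification cycles, piecewise polynomiality.
\end{abstract}

\maketitle

\section{Introduction}

Double Hurwitz numbers count covers of $\PP^1$ with prescribed ramification over $0$ and $\infty$. They depend piecewise polynomially on the ramification orders~\cite{GJV}. The walls are the \emph{resonances}, where a partial sum of the orders over $0$ equals a partial sum of the orders over $\infty$, see~\cite{CJM}. The same is true of the descendant invariants of $(\PP^1|0,\infty)$, and even of its Gromov--Witten classes, because these are assembled from double ramification cycles.

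\subsection{Context: polynomiality and the product rule}
Corey, Markwig, and Ranganathan~\cite{CMR} asked how much of this survives for $X=\PP^1\times\PP^1$ relative to its toric boundary. The tangency data are two pairs of partitions $\mu=(\mu_1,\mu_2)$ and $\nu=(\nu_1,\nu_2)$, one for each pair of opposite sides. They proved two theorems on the number of rational curves through points. It is polynomial in generic $x$ for the profiles $(c),(1^c),(x_1,\ldots,x_n),(d)$. It is piecewise polynomial in $\nu$ when $\mu_1=(2,\ldots,2,1,\ldots,1)$ and $\mu_2=(1,\ldots,1)$. Earlier, Ardila and Brugall\'e had treated all genera when every part of $\mu$ is $1$~\cite{AB}. Hahn and Reda later extended that result to $h$-transverse polygons~\cite{HR}. In all of these results $\mu$ is fixed and there are no descendants.

If Behrend's product formula~\cite{Beh} held for logarithmic targets, polynomiality would follow from the case of $\PP^1$. It does hold when one factor has no boundary~\cite{LQ}. In general it fails~\cite{HPS,NR}, and has to be formulated on a blowup of the moduli space of curves~\cite{Herr,RUK}. The blowup depends on the contact orders, which obscures any polynomial structure.

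\subsection{Results and methods}
We allow any genus and any descendants, and we let all four partitions vary.

\noindent\textbf{A product formula without blowups.} Theorem~\ref{thm:product} shows that the ordinary product formula gives the correct invariants whenever all insertions are divisible by the class of one fixed ruling. This covers the entire stationary theory, and a Hodge class may be included. The proof cuts a curve along its components in two opposite sides of $X$, and shows that the error term vanishes for dimension reasons.

\noindent\textbf{The extent of polynomiality.} We obtain the following.
\begin{enumerate}
\item[(i)] Our main result is Theorem~\ref{thm:main}. For a subspace $V\subset H^\star(X;\QQ)$ containing the point class, the descendant invariants with insertions from $V$ are all piecewise polynomial \emph{if and only if} $V$ is isotropic. In that case the only walls are the resonances of $\mu$ and those of $\nu$, and we give degree bounds and parities. Both theorems of~\cite{CMR} are special cases, with genus $0$ and no descendants.
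\item[(ii)] Theorem~\ref{thm:corner} corrects the product formula when markings are sent to the corners of $X$. The correction is independent of the genus and of the insertions. As a consequence, the stationary descendant invariants of every toric surface are piecewise quasi-polynomial (Theorem~\ref{thm:toric}).
\end{enumerate}

\subsection{Related work and borrowed ideas}
The class predicted by the product rule is the \emph{naive} class of Nabijou and Ranganathan. They compare it with the logarithmic class in genus $0$, see~\cite{NR} and its sequel with Battistella~\cite{BNR}. We follow these papers in making the comparison on a stack of maps to an Artin fan. Ranganathan and Urundolil Kumaran express all our invariants through logarithmic double ramification cycles~\cite{RUK}, and we use their formula for the counterexample. Its mechanism, a discrepancy along curves with two components meeting twice, goes back to~\cite{HPS}. The summation over flows in \S\ref{subsec:rank1} is the method of~\cite{AB,CJM}. Tropical descriptions of descendants are given in~\cite{MR} in the absence of superabundance, in~\cite{CJMR} for two-sided tangency, and in~\cite{KSU} in the presence of $\lambda_g$.

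\subsection{Outline}
We set up the invariants in \S\ref{sec:setup} and prove the product formula in \S\ref{sec:product}. The main result is proved in \S\ref{sec:poly}. Other toric surfaces are treated in \S\ref{sec:corners}. The last two sections close with examples.

\section{Logarithmic invariants of $\PP^1\times\PP^1$}\label{sec:setup}

We work over $\mathbb C$. Chow groups have rational coefficients.

\subsection{Descendant invariants}
Fix $g$ and $N$ with $2g-2+N>0$, and contact vectors $v_i=(a_i,b_i)\in\ZZ^2$, for $1\le i\le N$, with sum zero. The integers $a_i$ and $b_i$ are the orders of the two coordinate functions at the $i$th marking. A marking is \emph{interior} if $v_i=0$, and a \emph{boundary marking} otherwise. For the data $(\mu,\nu)$, the boundary markings have the vectors
\[
(\mu_{1j},0),\qquad(-\mu_{2j},0),\qquad(0,\nu_{1j}),\qquad(0,-\nu_{2j}).
\]
This is exactly the case where $a_ib_i=0$ for all $i$.

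We write $\inv{\theta}_{g,v}$ for the integral of a class $\theta$ against the virtual class of the space of logarithmic stable maps to $X$~\cite{AC,GS}. The virtual dimension is $g-1+N$. Let $H_1,H_2$ be the pullbacks of the point classes of the two factors, so $\pt=H_1H_2$. An insertion $\tau_k(\gamma)$ at an interior marking $i$ stands for $\psi_i^k\,\ev_i^\star\gamma$. We consider integrands
\[
\theta=\lambda_e\prod_i\psi_i^{k_i}\prod_{i\in S_1}\ev_i^\star H_1\prod_{i\in S_2}\ev_i^\star H_2 ,
\]
where $\lambda_e$ is a Chern class of the Hodge bundle and $e=0$ is allowed.

\begin{definition}
The integrand $\theta$ is \emph{ruled} if $S_1\neq\emptyset$, if $a_i=0$ for all $i\in S_1$, and if every marking with $k_i>0$ or $i\in S_2$ is interior and belongs to $S_1$.
\end{definition}

Any nonempty product of insertions $\tau_k(\pt)$ and $\tau_k(H_1)$ is ruled. Since $S_1$ may contain boundary markings, we may also fix contact points along two of the sides, as in~\cite{AB}.

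Let $N_g(\mu,\nu)$ be the invariant whose only insertions are $\tau_0(\pt)$. Our contact points are ordered. The numbers in~\cite{CMR} are obtained from ours on dividing by the number of automorphisms of the four partitions.

\subsection{Maps to the Artin fan}
Let $T=\mathbb G_m^2$ and $\cA=[\PP^1/\mathbb G_m]$, so that $\cA^2=[X/T]$. A map $C\to\cA$ consists of two line bundles with sections, $(L_0,s_0)$ and $(L_\infty,s_\infty)$, having no common zero. A lift to $\PP^1$ is a trivialization of $L_0\otimes L_\infty^{-1}$. The map is \emph{degenerate} on a component if one of the sections vanishes identically there.

Call a map from a prestable curve to $\cA$ or $\cA^2$ \emph{stable} if, for each factor, $L_0$ and $L_\infty$ have the same multidegree, and every component on which all degrees vanish is a stable curve. Let $\fX$ be the stack of stable maps to $\cA^2$ with our genus, markings, and degrees. It is a quotient stack of finite type, by the Hilbert scheme construction used for ordinary stable maps.

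The Chow groups of a quotient stack are equivariant Chow groups~\cite{EG}. They vanish above the dimension of the stack, they satisfy excision, and pushforward along a finite surjection is surjective. We use virtual pullbacks as in~\cite{Man}, and proper pushforwards of Deligne--Mumford type as in~\cite[Appendix~B]{BS}.

Let $K$ be the space of ordinary stable maps to $X$. The morphism $\rho\colon K\to\fX$ parametrizes trivializations of a $T$-torsor on the curve. It has a perfect obstruction theory with tangent complex $R\Gamma(C,\cO_C)^{\oplus2}$.

Let $\fM_v$ be the stack of stable logarithmic maps to $\cA^2$ with contact vectors $v$. It is logarithmically smooth of pure dimension
\[
\sd=3g-3+N,
\]
and nondegenerate maps from smooth curves are dense in it. The space of logarithmic stable maps to $X$ is $K\times_\fX\fM_v$, with virtual class $\rho^![\fM_v]$, see~\cite{AW}. The same statements hold for the stacks $\fM_a$ and $\fM_b$ of stable logarithmic maps to $\cA$.

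Forgetting the logarithmic structure is a finite morphism when the target is projective~\cite{AC,GS}. It follows that $\fM_v\to\fX$ is finite, and likewise for $\cA$. Indeed, these stacks of maps have smooth covers by open sets of stable maps to projective varieties that are smooth over the Artin fan. For $\cA$, take $\PP(\cO(1,-1)\oplus\cO)$ over a product of two large projective spaces.

A logarithmic map to $\cA$ has an integer \emph{slope} $a(q)$ at each marking and at each branch $q$ of a node. The slope at the $i$th marking is $a_i$, and the two slopes at a node are opposite. We use two standard properties.
\begin{enumerate}
\item[(S1)] On each component, $L_0\otimes L_\infty^{-1}\cong\cO(\sum a(q)q)$. By stability, the slopes on a component sum to zero.
\item[(S2)] On each nondegenerate component, the divisor of $s_0/s_\infty$ is $\sum a(q)q$.
\end{enumerate}
By (S2), a node between nondegenerate components has slope $0$ and maps to the open point of $\cA$.

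\begin{lemma}\label{lem:marking}
Let $Y\neq C$ be a connected component of the union of the degenerate components. The slopes on $\overline{C\smallsetminus Y}$ at its points of intersection with $Y$ are nonzero and have the same sign. Their sum is $\sum_{i\in Y}a_i$. In particular, $Y$ carries a marking with $a_i\ne0$.
\end{lemma}
\begin{proof}
The curve $Y$ maps entirely to $0$ or entirely to $\infty$, so the first claim follows from (S2). For the second, add up (S1) over the components of $Y$.
\end{proof}

\section{The product formula}\label{sec:product}

\subsection{The statement}
Let $S$ be a set of markings with $a_i=0$. Cap the virtual class of logarithmic stable maps to $\PP^1$, with contact orders $a$, against the point class at each $i\in S$. Denote the pushforward of the result by
\[
A_g(a;S)\in\mathsf{CH}^{g+|S|-1}(\Mbar_{g,N}).
\]
Using the ordinary intersection product, set
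\[
\inv{\theta}^\times_{g,v}=\int_{\Mbar_{g,N}}A_g(a;S_1)\cdot A_g(b;S_2)\cdot\lambda_e\prod_i\psi_i^{k_i}.
\]

\begin{theorem}\label{thm:product}
If $a_ib_i=0$ for all $i$ and $\theta$ is ruled, then $\inv\theta_{g,v}=\inv\theta^\times_{g,v}$.
\end{theorem}

We first write the right side as the virtual pullback of a class on $\fX$. We then bound the contribution of each stratum, and finally compare the two classes. Only the final step uses the hypothesis $a_ib_i=0$.

\subsection{The naive class}
Let $\fM$ be the stack of prestable curves. Behrend~\cite{Beh} considers the stack $\mathfrak D$ of pairs of partial stabilizations $C\to C_1$ and $C\to C_2$ that contract no common component. He proves the following in his Propositions 3, 5, and 6. The map $\widetilde\Delta\colon\mathfrak D\to\fM\times\fM$ is a regular local immersion, and its Gysin map pushes forward to that of the diagonal of $\Mbar_{g,N}$. The space of stable maps to a product, with its obstruction theory, is the base change along $\widetilde\Delta$ of the product of the spaces for the factors.

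The base change statement uses only stabilization of maps and the fact that $\cO_C$ pushes forward to $\cO_{C_j}$ with no higher direct images. It therefore applies to $\fX$ and to $\rho$. Define
\[
\fN=(\fM_a\times\fM_b)\times_{\fM\times\fM}\mathfrak D,\qquad[\fN]^\nv=\widetilde\Delta^![\fM_a\times\fM_b]\in\mathsf{CH}_\sd(\fN).
\]
The map $\fN\to\fX$ is finite. At a point $(C,f_1,f_2)$ of its image, both $f_j\colon C\to\cA$ have slopes satisfying (S1) and (S2). These are obtained from the slopes on $C_j$ by balancing on the contracted rational components.

\begin{lemma}\label{lem:naive}
For ruled $\theta$, we have $\inv\theta_{g,v}^\times=\int\theta\cap\rho^![\fN]^\nv$.
\end{lemma}
\begin{proof}
Virtual pullback commutes with $\widetilde\Delta^!$. Hence $\rho^![\fN]^\nv$ is $\widetilde\Delta^!$ of the product of the two virtual classes for $\PP^1$. By Behrend's results, it suffices to check that the Hodge and cotangent classes in $\theta$ are pulled back from $\Mbar_{g,N}$.

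This is always true of $\lambda_e$. For $\psi_i$, it can fail only if some curve has a rational tail whose sole marking is $i$. As $i$ is interior, all slopes on such a tail vanish by (S1). The tail then has degree $0$, contrary to stability.
\end{proof}

\subsection{Cutting along two opposite sides}
Let $(C,f_1,f_2)\in\fX$ lie in the image of $\fM_v$ or of $\fN$. Its \emph{type} $\tau$ records the dual graph, the slopes, and the components on which each $f_j$ degenerates to $0$ or to $\infty$. There are finitely many types.

Write $C=C'\cup Z$, where $Z$ is the union of the components on which $f_1$ is degenerate and $C'$ is the union of the others. Let $q_1,\ldots,q_l$ be the points of $C'\cap Z$. We attach five more numbers to $\tau$:
\begin{itemize}
\item $z$, the number of connected components of $Z$;
\item $h$, the sum of their arithmetic genera;
\item $r$, the number of markings on $Z$;
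\item $\delta$, the number of components of $C'$ on which $f_2$ is degenerate;
\item $\eta$, the number of nodes of $C'$ that $f_2$ sends to the open point.
\end{itemize}
If $Z\neq C$, then $r\geq z$ by Lemma~\ref{lem:marking}.

Let $\fX'$ and $\fX_Z$ be the stacks of stable maps to $\cA^2$ with the discrete data of $C'$ and $Z$, where the $q_j$ are treated as markings. Define $K'$ and $K_Z$ in the same way for the target $X$. The gluing map $\fX'\times_{(\cA^2)^l}\fX_Z\to\fX$ is finite. Let $\fW_\tau$ be the closure, in its source, of the points of type $\tau$.

\begin{proposition}\label{prop:vanish}
Let $\theta$ be ruled and $\alpha\in\mathsf{CH}_\sd(\fW_\tau)$. Then $\int\theta\cap\rho^!\alpha=0$ unless
\[
Z\neq C,\qquad r=z,\qquad\delta=\eta=0,\qquad h\leq e.
\]
\end{proposition}
\begin{proof}
If a marking $i\in S_1$ lies on $Z$, then the first coordinate of $\ev_i$ is constant, so $\ev_i^\star H_1=0$. We may therefore assume that all of $S_1$ lies on $C'$. In particular $Z\ne C$. The total Chern class of the Hodge bundle is multiplicative under gluing. Since $\theta$ is ruled, we get
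\[
\theta=\sum_{s\le\min(e,h)}\theta_s\cdot\lambda_s^Z,
\]
where $\theta_s$ is pulled back from $K'$ and $\lambda^Z_s$ is a Hodge class of $Z$.

\smallskip\noindent\emph{Step 1: integrating out $Z$.}
Let $\fX^\fr=\fX'\times_{(\cA^2)^l}X^l$. This is the $T^l$-torsor over $\fX'$ of \emph{framings}, that is, of lifts to $X$ at the points $q_j$. Lifting a map first on $Z$ and then on $C'$ factors the base change of $\rho$ as
\[
K'\times_{X^l}K_Z\xrightarrow{\ \rho'\ }\fX^\fr\times_{X^l}K_Z\xrightarrow{\ \rho_Z\ }\fX'\times_{(\cA^2)^l}\fX_Z.
\]
Here $\rho_Z$ is a base change of $K_Z\to\fX_Z$, and has virtual relative dimension $2(z-h)$. The map $\rho'$ is a base change of $K'\to\fX^\fr$, whose tangent complex is $R\Gamma(C',\cO(-\sum q_j))^{\oplus2}$. The exact sequence
\[
0\to\cO_{C'}(-\textstyle\sum q_j)\to\cO_C\to\cO_Z\to0
\]
makes the obstruction theories compatible, so $\rho^!=\rho'^!\rho_Z^!$.

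The projection $\pi\colon\fX^\fr\times_{X^l}K_Z\to\fX^\fr$ is proper because $K_Z$ is. Commuting $\pi_\star$ with $\rho'^!$ gives
\begin{equation}\label{eq:cut}
\int\theta\cap\rho^!\alpha=\sum_s\int_{K'}\theta_s\cap\rho'^!\beta_s,\qquad\beta_s=\pi_\star(\lambda_s^Z\cap\rho_Z^!\alpha).
\end{equation}
Let $\fY\subset\fX'$ be the closure of the set of restrictions to $C'$ of maps of type $\tau$, and let $\fY^\fr$ be its preimage in $\fX^\fr$. Then $\beta_s$ is a class on $\fY^\fr$ of dimension $\sd+2(z-h)-s$.

\smallskip\noindent\emph{Step 2: the dimension of $\fY$.}
The stack of prestable curves with the discrete data of $C'$ has dimension
\[
\sd'=\sd-l-(3h-3z+l+r).
\]
If $C'$ has $E$ nodes, the stratum with its dual graph has dimension $\sd'-E$. Fix a pointed curve in this stratum.

By (S2), $f_1$ is determined on $C'$ and has no automorphisms. By (S1) and (S2), $f_2$ is determined up to isomorphism on each component. Its automorphism group is $\mathbb G_m$ on a degenerate component and trivial on the others. Gluing $f_2$ at a node involves one parameter if the node maps to $0$ or $\infty$, and none otherwise. Hence
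\[
\dim\fY\le(\sd'-E)+(E-\eta)-\delta,\qquad\dim\fY^\fr\le\sd-3h+3z-r-\delta-\eta.
\]

\smallskip\noindent\emph{Step 3: comparison.}
The dimension of $\beta_s$ exceeds that of $\fY^\fr$ by at least
\[
(h-s)+(r-z)+\delta+\eta.
\]
All four terms are nonnegative, and $\beta_s=0$ unless they all vanish.
\end{proof}

\subsection{Final step of the proof of Theorem~\ref{thm:product}}
Let $\mathfrak U\subset\fX$ be the open set where $f_2$ is nondegenerate on every component. We claim that $[\fM_v]$ and $[\fN]^\nv$ have the same pushforward over $\mathfrak U$.

A logarithmic map to $\cA$ with no degenerate component has slope $0$ at every node. It is determined by the pointed curve, and needs only the canonical logarithmic structure of that curve. Each component of positive degree carries two markings, so the map is stable only if the curve is. This part of $\fM_b$ is therefore the open set $B\subset\Mbar_{g,N}$ of curves on each of whose components the $b_i$ sum to zero. Over $\mathfrak U$, both $\fM_v$ and $\fN$ equal $\fM_a\times_{\Mbar_{g,N}}B$. Over $\fM\times B$ the map $\widetilde\Delta$ is the graph of stabilization, so the naive class restricts to the fundamental class. This proves the claim.

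By excision, the difference of the two pushforwards is supported on the part of the two images that lies outside $\mathfrak U$. It is therefore a sum of pushforwards of classes in $\mathsf{CH}_\sd(\fW_\tau)$, for types $\tau$ in which $f_2$ has a degenerate component.

Suppose that such a type has $Z\ne C$ and $\delta=0$. The components on which $f_2$ degenerates then lie in $Z$. By Lemma~\ref{lem:marking} for $f_2$, the curve $Z$ carries a marking with $b_i\neq0$, and hence with $a_i=0$. By the same lemma for $f_1$, each connected component of $Z$ also carries a marking with $a_i\neq0$. So $r>z$. Proposition~\ref{prop:vanish} now shows that every term contributes zero, and the theorem follows from Lemma~\ref{lem:naive}.\qed

\section{Polynomiality and its limits}\label{sec:poly}

\subsection{The rank 1 classes}\label{subsec:rank1}
A \emph{resonance chamber} is the closure of a chamber of the hyperplanes $\sum_{i\in I}a_i=0$. The following statement combines standard results. We include a proof because we need closed chambers and parities.

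\begin{proposition}\label{prop:rank1}
We have $A_g(a;\emptyset)=0$. For $S\neq\emptyset$, the class $A_g(a;S)$ is a polynomial in $a$ on each resonance chamber. Its monomials have degree at most $2g+|S|-1$ and congruent to $|S|-1$ modulo $2$.
\end{proposition}
\begin{proof}
By~\cite{AMW} we may use relative stable maps. Assume first that $a\neq0$. Rigidification gives $A_g(a;\{i\})=\DR_g(a)$, see~\cite{MP}. Let $p$ forget an extra marking of weight $0$. By the divisor equation, a positive multiple of $A_g(a;\emptyset)$ equals $p_\star\DR_g(a,0)=p_\star p^\star\DR_g(a)=0$.

Order $S$, degenerate $\PP^1$ to a chain with one point condition on each component, and apply the degeneration formula~\cite{Li}. By the vanishing just proved, the only pieces without a point condition that contribute are unmarked, totally ramified rational covers. We obtain
\begin{equation}\label{eq:graph}
A_g(a;S)=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_w\Big(\prod_{\epsilon\in E(\Gamma)}w_\epsilon\Big)\,\xi_{\Gamma\star}\Big(\bigotimes_{x\in V(\Gamma)}\DR_{g(x)}(a,w)\Big).
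\end{equation}
Here $\Gamma$ runs over loopless stable graphs with exactly one marking of $S$ at each vertex, and $\xi_\Gamma$ is the gluing map. The edges are oriented by the order on $S$. The inner sum is over positive integer flows $w$ that balance $a$, and each vertex uses the weights of its own flags. For $a=0$, the moduli space is $\Mbar_{g,N}\times\PP^1$ with class $(-1)^g\lambda_g=\DR_g(0)$, so the vanishing and \eqref{eq:graph} still hold.

The cycle $\DR_g$ is an even polynomial of degree at most $2g$ in its weights~\cite{Pix,Spe}. Fix $\Gamma$, with $E$ edges and first Betti number $h^1$. We must sum a monomial $F(w)$, of some degree $s$ and divisible by $\prod w_\epsilon$, over the flows with a given divergence $y$. By divisibility, we may sum over nonnegative flows.

The incidence matrix of $\Gamma$ is totally unimodular. Its vector partition function is therefore polynomial on each closed resonance chamber of $y$ inside the cone where flows exist~\cite{Stu}. Repeating edges inserts the weights $\prod\binom{w_\epsilon+n_\epsilon}{n_\epsilon}$, which span all polynomials. So the sum of $F$ is polynomial on these chambers as well. On the remaining closed chambers there are no positive flows, and the sum is zero.

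For generic $y$ in the cone, the flows form a lattice polytope of dimension $h^1$, and $F$ vanishes on its boundary. Weighted Ehrhart reciprocity, as in~\cite{AB,CJM}, shows that the sum has degree at most $s+h^1$ and has the parity of $s+h^1$.

Partial sums of $y$ are partial sums of $a$, so each resonance chamber of $a$ maps into one of $y$. The total degree is at most $E+2\sum g(x)+h^1=2g+|S|-1$, with the same parity.
\end{proof}

\subsection{The main result}
Fix the genus, the integrand, and the lengths of the four partitions. We regard the parts as variables.

\begin{theorem}\label{thm:poly}
For ruled $\theta$, the invariant $\inv\theta_{g,(\mu,\nu)}$ is polynomial on each product of a resonance chamber of $\mu$ and a resonance chamber of $\nu$. Its degrees in $\mu$ and in $\nu$ are at most $2g+|S_1|-1$ and $2g+|S_2|-1$. It is even or odd in each set of variables according to the parity of the corresponding bound.
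\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:product} and Proposition~\ref{prop:rank1}.
\end{proof}

\begin{corollary}
For ruled $\theta$ and any genus, the invariant with profiles $(c)$, $(y_1,\ldots,y_m)$, $(x_1,\ldots,x_n)$, $(d)$ is given by one polynomial for all positive $x$ and $y$.
\end{corollary}
\begin{proof}
The domain of each set of variables lies in a single resonance chamber.
\end{proof}

For $N_0(\mu,\nu)$, these two statements contain the two theorems of~\cite{CMR}. We now show that the insertions cannot be drawn from any larger space.

\begin{theorem}\label{thm:main}
Let $V\subset H^\star(\PP^1\times\PP^1;\QQ)$ be a linear subspace containing $\pt$. The following are equivalent.
\begin{enumerate}
\item The Poincar\'e pairing vanishes on $V$.
\item For all $g$, all $n\ge1$, all lengths of the four partitions, and all $\gamma_i\in V$, every invariant
\[
\inv{\lambda_e\,\tau_{k_1}(\gamma_1)\cdots\tau_{k_n}(\gamma_n)}_{g,(\mu,\nu)}
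\]
is polynomial in $(\mu,\nu)$ on each product of resonance chambers.
\item Each of these invariants with $g=1$ and $e=0$ agrees with a quasi-polynomial on some nonempty open cone.
\end{enumerate}
\end{theorem}

The proof needs one computation.

\subsection{A computation in genus $1$}
For positive integers $c$ and $d$ we have
\begin{equation}\label{eq:J}
J(c,d):=\sum_{i=1}^{c-1}\sum_{j=1}^{d-1}\min\{i(d-j),\,j(c-i)\}=\frac{c^2d^2-c^2-d^2+\gcd(c,d)^2}{12}.
\end{equation}
To see this, put $x=i/c$ and $y=j/d$, and let $B$ be the periodic second Bernoulli function. The summand is $\frac{cd}2(B(x-y)-B(x)-B(y)+B(0))$. The average of $B$ over $\frac1n\ZZ/\ZZ$ is $1/(6n^2)$, and \eqref{eq:J} follows.

\begin{proposition}\label{prop:gcd}
There is a polynomial $P$ such that, in genus $1$ with profiles $(c),(c),(d),(d)$,
\[
\inv{\tau_2(H_1)\tau_2(H_2)}=\inv{\tau_2(\pt)\tau_2(1)}=P(c,d)-\tfrac16\gcd(c,d)^2.
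\]
\end{proposition}
\begin{proof}
Take $a=(c,-c,0,0,0,0)$ and $b=(0,0,d,-d,0,0)$. In both invariants, the evaluation class has degree $1$ on the closure of a general $T$-orbit. By \cite[Theorem~B]{RUK}, both are equal to $\int D_aD_b\,\psi_5^2\psi_6^2$. Here $D_a$ and $D_b$ are the logarithmic double ramification cycles on a sufficiently fine smooth logarithmic modification $p\colon\mathcal M^\dagger\to\Mbar_{1,6}$.

Recall the construction of $D_a$ from~\cite{Hol}. On an open subset of $\mathcal M^\dagger$, a piecewise linear function twists the line bundle defined by $a$ to multidegree zero. The divisor $D_a$ is the locus in this subset where the twisted bundle is trivial, and it is proper. Write $D_a=p^\star\DR_1(a)-E_a$, where $E_a$ is exceptional. Then
\[
p_\star(D_aD_b)=\DR_1(a)\DR_1(b)+p_\star(E_aE_b).
\]
The last term is a combination of strata of codimension $2$ along which neither twist exists without blowing up. These parametrize two rational components meeting twice, with marking $1$ separated from $2$, and $3$ from $4$.

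Take a general transverse slice to such a stratum, with smoothing parameters $t_1,t_2$. A twist with slopes $i$ and $c-i$, for $0<i<c$, exists only on the ray $i\ell_1=(c-i)\ell_2$ of edge lengths. On the corresponding exceptional curve, the gluing parameter of the twisted bundle is a constant times $t_1^i/t_2^{c-i}$. Hence $D_a$ has the same intersection numbers with all exceptional curves as the strict transform of
\[
\prod_{i=1}^{c-1}(t_1^i-u_it_2^{c-i})=0,\qquad u_i\text{ general}.
\]
These numbers determine $E_a$ on the slice, by negative definiteness. The strict transforms of this curve and of its analogue for $b$ are disjoint over the origin. So $-E_aE_b$ is the intersection number of the two curves at the origin, which is $J(c,d)$.

The class $\psi_5^2\psi_6^2$ vanishes on such a stratum unless markings $5$ and $6$ are separated. Four strata remain. Each is doubly covered by $\Mbar_{0,5}\times\Mbar_{0,5}$ and has integral $\frac12$. The invariants therefore equal $\int\DR_1(a)\DR_1(b)\psi_5^2\psi_6^2-2J(c,d)$. The integral is a polynomial, and \eqref{eq:J} finishes the proof.
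\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). Pairing with $\pt$ shows that no element of $V$ has a component in $H^0$. Since $(xH_1+yH_2)^2=2xy\,\pt$, the space $V$ lies in the span of $\pt$ and a single $H_j$. By symmetry we may take $j=1$. Then (2) follows from Theorem~\ref{thm:poly} by multilinearity. Clearly (2) implies (3).

Suppose that (1) fails, and use the discrete data of Proposition~\ref{prop:gcd}. If some $\gamma\in V$ has a nonzero component in $H^0$, then for dimension reasons $\inv{\tau_2(\pt)\tau_2(\gamma)}$ is a nonzero multiple of the invariant computed there. Otherwise some $\gamma\in V$ has divisor part $xH_1+yH_2$ with $xy\ne0$. Then $\inv{\tau_2(\gamma)\tau_2(\gamma)}$ is $2xy$ times that invariant, because $\inv{\tau_2(H_j)\tau_2(H_j)}=0$ by Theorem~\ref{thm:product} and Proposition~\ref{prop:rank1}.

It remains to see that $\gcd(c,d)^2$ is not a quasi-polynomial on an open cone. If it had period $M$, its constituent on $(1,1)+M\ZZ^2$ would be the constant $1$, since the coprime pairs of this coset in the cone are Zariski dense. Multiplying such a pair by $M+1$ gives a contradiction. So (3) fails.
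\end{proof}

\subsection{Examples}
\begin{example}
We compute $N_1((c),(c),(d),(d))$. Each rank $1$ class is pulled back along the map that forgets the boundary markings of the other. We may therefore push both classes to $\Mbar_{1,4}$ and intersect them there.

Use \eqref{eq:graph} with the order $1,2,3,4$. Graphs with a cycle through the first or last vertex push forward to zero. The double edge between the middle vertices gives $c^2\sum_ww(c-w)$ times the stratum $\Delta_{12|34}$ of two rational curves meeting twice. Every other term has a rational tail marked by $\{1,2\}$ or by $\{3,4\}$.

For the second factor use the order $2,4,1,3$. Only $\Delta_{12|34}$ and $\Delta_{24|13}$ meet, and they do so transversally in one point. Thus
\[
N_1((c),(c),(d),(d))=\tfrac1{36}\,c^3(c^2-1)\,d^3(d^2-1).
\]
The lattice path algorithm gives the same answer, in the form $c^2d^2\sum_{i,j}i(c-i)j(d-j)$.
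\end{example}

\section{Corners and other toric surfaces}\label{sec:corners}

We now allow arbitrary contact vectors. In this section $\theta$ is a nonempty product of insertions $\tau_k(\pt)$ and $\tau_k(H_1)$, one at each interior marking. We list only the boundary vectors $v_1,\ldots,v_m$. We omit the genus, since the dimension determines it.

\subsection{The corrected product formula}
Let $\inv\theta^\bullet_v$ and $\inv\theta^{\times\bullet}_v$ be the disconnected invariants. They are sums of products of connected invariants, over all partitions of the markings into blocks that each contain both interior and boundary markings. A block contributes zero if its vectors do not sum to zero or if its genus is negative.

A \emph{splitting} of a vector $u$ is an ordered tuple $w=(w_1,\ldots,w_l)$ of integer vectors with sum $u$, where either $l=1$ or all $w_j$ lie in the same open quadrant.

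\begin{theorem}\label{thm:corner}
There are rational numbers $\sm(w)$, symmetric in the entries of $w$ and equal to $1$ for $l=1$, such that for all $v$ and $\theta$,
\begin{equation}\label{eq:corner}
\inv\theta^{\times\bullet}_{v}=\sum_{w^1,\ldots,w^m}\ \prod_{i=1}^m\frac{\sm(w^i)}{l_i!}\ \inv\theta^\bullet_{(w^1,\ldots,w^m)}.
\end{equation}
Here $w^i$ runs over the splittings of $v_i$, and $l_i$ is its length.
\end{theorem}
\begin{proof}
We evaluate the connected invariant $\int\theta\cap\rho^![\fN]^\nv$ type by type.

\smallskip\noindent\emph{Step 1: the contributing types.}
By Proposition~\ref{prop:vanish}, we may assume that $C'$ is smooth, that both maps are nondegenerate on it, and that each connected component $Z_i$ of $Z$ is rational with a single marking $i$. Then $\fY^\fr$ is irreducible, and the class $\beta_0$ in \eqref{eq:cut} is a multiple of its fundamental class. Moreover $\fY$ is the birational image of the stack of logarithmic maps with the discrete data of $C'$. So the contribution is that multiple of the product of the logarithmic invariants of the components of $C'$. It vanishes unless each of these components has an interior marking. We assume this, and then $C$ is a stable curve.

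Suppose that $f_2$ is nondegenerate on all of $Z_i$. Its slopes there vanish, so every lift of $Z_i$ to $X$ is constant. The framings at the nodes $q_j\in Z_i$, of which there are at least two, then have the same second coordinate. This is a proper closed condition on $\fY^\fr$, so $\beta_0=0$.

Otherwise, by Lemma~\ref{lem:marking}, the locus $Y\subset Z_i$ where $f_2$ degenerates is connected and contains the marking. A component of $Z_i$ adjacent to $Y$ would have exactly one nonzero slope for $f_2$, against (S1). So $Y=Z_i$, and $Z_i$ lies over a corner. By the same lemma, the slopes on $C'$ at the nodes $q_j\in Z_i$ form a splitting $w^i$ of $v_i$.

Let $\sigma$ record the discrete data of $C'$ and these splittings. It does not record the dual graphs of the $Z_i$.

\smallskip\noindent\emph{Step 2: separating the types.}
We use the notation of the positive quadrant, and write $s_1,s_2$ for the two sections that vanish at the corner. The $T$-torsor on $Z_i$ is trivial. A point of type $\sigma$ therefore determines a framing at the nodes on $Z_i$, up to the diagonal action of $T$.

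If $w^i_j$ has primitive direction $(x,y)$, then $s_1^y/s_2^x$ is a unit on $C'$ at $q_j$. The framing gives it a value in $\mathbb C^\star$, which we call the \emph{moment}. Let $\mathfrak O_\sigma$ be the set of points of type $\sigma$ at which nodes on the same $Z_i$ with parallel slopes have distinct moments.

We claim that $\mathfrak O_\sigma$ is open in the image of $\fN$. It is constructible, so it suffices to consider a family in $\fN$ over a discrete valuation ring, with special point over $\mathfrak O_\sigma$. If no $q_j$ is smoothed, the slopes persist, and the generic point also lies over $\mathfrak O_\sigma$.

Suppose that some $q_j\in Z_i$ is smoothed. Let $\mathcal C$ be the irreducible component of the total space through it. Both maps are nondegenerate on the generic fiber of $\mathcal C$. Let $R$ be a component of $Z_i$ in $\mathcal C$ that is farthest from the marking. The nodes of $R$ that lead away from the marking have negative slopes on $R$. If one of them persisted, (S2) would send it to $\infty$ on the generic fiber, although it specializes to $0$. So they are all smoothed. By the choice of $R$ they are among the $q_j$, and by stability there are at least two.

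Let $R^\circ\cong\mathbb A^1$ be the complement in $R$ of its one remaining special point. Near $R^\circ$ the surface $\mathcal C$ is normal, and the divisors of $s_1$ and $s_2$ are positive multiples of $R$. Hence $s_1^y/s_2^x$ is a unit near $R^\circ$ for some primitive $(x,y)$, and it is constant on $R^\circ$. The slopes on $C'$ at these nodes are therefore parallel to $(x,y)$, and their moments agree. This contradiction proves the claim.

The sets $\mathfrak O_\sigma$ are disjoint for non-isomorphic $\sigma$. By Step 1 and \eqref{eq:cut}, a class supported on their complement contributes zero. So the multiple attached to $\sigma$ is the generic degree of the naive class on $\mathfrak O_\sigma$ over the space of curves $C'$ with framings modulo $T^z$. We compute it with the nodes on each $Z_i$ ordered, and compensate by the factor $1/\prod l_i!$.

\smallskip\noindent\emph{Step 3: the degree is a product of local factors.}
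For $l\geq2$, let $\cT_l$ be the Artin fan of $M^{\mathrm{trop}}_{0,l+1}\times\mathbb R_{\geq0}^l$. This complex parametrizes rooted metric trees with $l$ leaves at finite distance. Given a splitting $w$, use its first coordinates as slopes on the leaf edges, and extend them by balancing. Let $\cT^1_w\to\cT_l$ be the Artin fan of the locus where the resulting piecewise linear function has the same value at all leaves. Define $\cT_w^2$ using the second coordinates. Let $\kappa_w$ be the refined intersection product of $[\cT^1_w]$ and $[\cT^2_w]$ over the smooth stack $\cT_l$.

Gluing trees to the dual graph of $C'$ gives a strict \'etale map from $\cT=\prod\cT_{l_i}$ to the Artin fan of the moduli stack of tropical curves, over which $\Mbar_{g,N}$ is smooth~\cite{CCUW}. The fiber product $U$ is \'etale over $\Mbar_{g,N}$ and smooth over $\cT$. Logarithmic maps to $\cA$ are given by piecewise linear functions. Hence $U\times_\cT\prod\cT^1_{w^i}$ is \'etale over $\fM_a$, and similarly for $\fM_b$. As $C$ is stable, $\widetilde\Delta$ is the ordinary diagonal here. So over $\mathfrak O_\sigma$, the naive class is the smooth pullback of the exterior product of the $\kappa_{w^i}$.

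By Step 2, this open set lies set-theoretically over the stratum of $\cT$ where all leaf edges are present. We may thus restrict $U\to\cT$ to that stratum. The relevant part of $U$ is then $\mathcal M'\times\prod\Mbar_{0,l_i+1}$, where $\mathcal M'$ parametrizes the smooth curves $C'$. Pass to a smooth cover of $\mathcal M'$ on which the tangent lines at the $q_j$ are trivialized. By (S2), this also trivializes the torsor of framings.

The map to $\cT$ is now the product of the maps $\Mbar_{0,l_i+1}\to\cT_{l_i}$ defined by the boundary divisors and the tangent lines of $Z_i$ at the $q_j$. The line bundles of $f_1$ and $f_2$ along $Z_i$, with their trivializations at the $q_j$, are determined by the piecewise linear functions and the logarithmic structure along $Z_i$. Therefore the stack, its class, and its map to $\prod(T^{l_i}/T)$ split as the product of the base with factors that depend only on the $w^i$. Define $\sm(w^i)$ to be the generic degree of the $i$th factor over $T^{l_i}/T$. The degree in Step 2 is then $\prod\sm(w^i)$.

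This expresses the connected invariant $\inv\theta^\times_v$ as the sum of those terms on the right of \eqref{eq:corner} for which $C'\cup Z$ is connected. Taking products over blocks gives \eqref{eq:corner}.
\end{proof}

\begin{corollary}
If $\min(|a_i|,|b_i|)\le1$ for all $i$, then $\inv\theta_v=\inv\theta_v^\times$. This invariant is the restriction of a piecewise polynomial function of $(a,b)$.
\end{corollary}
\begin{proof}
No $v_i$ has a nontrivial splitting. Apply Proposition~\ref{prop:rank1}.
\end{proof}

This applies to the $h$-transverse polygons of~\cite{HR}, with varying slopes. For unprescribed contact points, it extends their polynomiality to descendants.

\subsection{Piecewise quasi-polynomial structure}
A function is \emph{piecewise quasi-polynomial} if its domain is a finite union of relatively open rational cones, on each of which it is a quasi-polynomial.

\begin{theorem}\label{thm:toric}
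Let $u_1,\ldots,u_m$ be primitive generators of rays of a smooth projective toric surface, with repetitions allowed. Fix a genus and a nonempty list of insertions $\tau_k(\pt)$ and $\tau_k(F)$, where $F$, if it is used, is the fiber class of one fixed toric fibration over $\PP^1$. Then the logarithmic invariant with contact vectors $x_iu_i$ is piecewise quasi-polynomial on the set of positive $x$ with $\sum x_iu_i=0$.
\end{theorem}
\begin{proof}
By birational invariance~\cite{AW} we may work on $X$, with $F=H_1$. Formula \eqref{eq:corner} is unitriangular in the number of boundary markings. Inverting the underlying substitution of variables gives a formula of the same shape,
\begin{equation}\label{eq:inverse}
\inv\theta^{\bullet}_{v}=\sum_{w^1,\ldots,w^m}\ \prod_{i}\frac{\widetilde\sm(w^i)}{l_i!}\ \inv\theta^{\times\bullet}_{(w^1,\ldots,w^m)}.
\end{equation}
Call a function \emph{tame} if it is polynomial on each relatively open face of some finite rational hyperplane arrangement. The invariants $\inv\theta^{\times\bullet}$ are tame by Proposition~\ref{prop:rank1}. We claim that $\widetilde\sm(w_1,\ldots,w_l)$ is tame on the splittings whose sum $u$ lies on a fixed ray. By symmetry we take the ray in the positive quadrant.

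Let $G(w)$ be the genus $0$ invariant with vectors $-w_1,\ldots,-w_l,u$ and $l$ point conditions, and let $G^\times(w)$ be its product version. Apply \eqref{eq:inverse} to these data. Every block contains a part of $u$, and has at most one more boundary marking than it has points. Hence no $-w_j$ is split, and every block is rational and contains exactly one part of $u$. Writing $w_B=\sum_{j\in B}w_j$, we get a sum over set partitions of $\{1,\ldots,l\}$:
\begin{equation}\label{eq:recursion}
G(w)=\sum_{\{B_1,\ldots,B_s\}}\frac{l!}{\prod_t|B_t|!}\ \widetilde\sm(w_{B_1},\ldots,w_{B_s})\prod_tG^\times(w_j:j\in B_t).
\end{equation}
The partition into singletons contributes $l!\,\widetilde\sm(w)$. By induction on $l$, it suffices to show that $G$ is tame.

We compute $G$ by the genus $0$ correspondence theorem~\cite{MR} and Mikhalkin's lattice path algorithm~\cite{Mik}, in the form with weighted ends stated in~\cite[\S3.1]{CMR}. If all $w_j$ are parallel and $l\ge2$, then $G=0$. Otherwise the polygon has the single step $u$ as its upper boundary and the steps $w_j$ as its lower boundary. A path with $l$ steps has lower multiplicity $1$ if it reorders the $w_j$, and $0$ otherwise.

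Let $\mathfrak g$ be the Lie algebra with basis $\se_y$, for lattice points $y$ in the open positive quadrant, and bracket $[\se_y,\se_{y'}]=\det(y,y')\se_{y+y'}$, as in~\cite{GPS}. The recursion for the upper multiplicity rewrites a word in its enveloping algebra in order of decreasing slope. So $G(w)$ is the sum, over all orderings of the factors $\se_{w_j}$, of the coefficient of $\se_u$ in their product.

Decompose $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_0\oplus\mathfrak g_-$ by comparing slopes with that of $u$. Consider a word of length at least $2$. Its coefficient of $\se_u$ vanishes if it begins in $\mathfrak g_+$ or ends in $\mathfrak g_-$. It also vanishes if the word begins in $\mathfrak g_0$, since $\mathfrak g_0$ is abelian and normalizes $\mathfrak g_+$. If the first letter lies in $\mathfrak g_-$, commute it to the end. This leaves shorter words, with coefficients of the form $\det(w_B,w_{B'})$. By induction, $G$ is polynomial once the signs of all $\det(w_B,u)$ are fixed. These conditions are linear because the ray of $u$ is fixed. This proves the claim.

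The lengths $l_i$ in \eqref{eq:inverse} are bounded in terms of $\theta$, since each block has an interior marking and nonnegative genus. So $\inv\theta^\bullet$ is a finite sum of sums of tame functions over the lattice points of rational polytopes that depend linearly on $x$. Such sums are piecewise quasi-polynomial~\cite{Stu,Woo}. The connected invariants follow by induction on the number of markings.
\end{proof}

\subsection{Examples}
\begin{example}
Let $w_j=(a_j,b_j)$ be positive, for $j=1,2$. Using \eqref{eq:graph} on $\Mbar_{0,5}$, with opposite orders for the two factors, gives $G^\times=a_1b_2+a_2b_1$. Since $G=|a_1b_2-a_2b_1|$, formula \eqref{eq:recursion} yields
\[
\sm(w_1,w_2)=-\widetilde\sm(w_1,w_2)=\min\{a_1b_2,\,a_2b_1\}.
\]
This is the intersection multiplicity of two general branches through the corner with these contact vectors.
\end{example}

\begin{example}
Take the vectors $\pm(c,d)$ with $c,d>0$, and $\theta=\tau_1(\pt)$, so the genus is $1$. From $\DR_1(c,-c)=c^2\psi_1-\lambda_1$ and the dilaton equation we get $\inv\theta^\times=(c^2d^2-c^2-d^2)/12$. Either vector can split into two parts, and each contributes $J(c,d)/2$ to \eqref{eq:corner}. By \eqref{eq:J},
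\[
\inv{\tau_1(\pt)}=-\tfrac1{12}\gcd(c,d)^2.
\]
The corrected value is invariant under $\mathrm{GL}_2(\ZZ)$, as a logarithmic invariant must be.
\end{example}

\begin{thebibliography}{99}
\bibitem{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).
\bibitem{AMW} D.~Abramovich, S.~Marcus, and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).
\bibitem{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).
\bibitem{AB} F.~Ardila and E.~Brugall\'e, \emph{The double Gromov--Witten invariants of Hirzebruch surfaces are piecewise polynomial}, IMRN (2017).
\bibitem{BS} Y.~Bae and J.~Schmitt, \emph{Chow rings of stacks of prestable curves I}, with an appendix joint with J.~Skowera, Forum Math. Sigma 10 (2022).
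\bibitem{BNR} L.~Battistella, N.~Nabijou, and D.~Ranganathan, \emph{Gromov--Witten theory via roots and logarithms}, arXiv:2203.17224.
\bibitem{Beh} K.~Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999).
\bibitem{CCUW} R.~Cavalieri, M.~Chan, M.~Ulirsch, and J.~Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma 8 (2020).
\bibitem{CJM} R.~Cavalieri, P.~Johnson, and H.~Markwig, \emph{Wall crossings for double Hurwitz numbers}, Adv. Math. 228 (2011).
\bibitem{CJMR} R.~Cavalieri, P.~Johnson, H.~Markwig, and D.~Ranganathan, \emph{Counting curves on Hirzebruch surfaces: tropical geometry and the Fock space}, arXiv:1706.05401.
\bibitem{CMR} D.~Corey, H.~Markwig, and D.~Ranganathan, \emph{Counting tropical curves in $\PP^1\times\PP^1$: computation \& polynomiality properties}, arXiv preprint (2022).
\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
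\bibitem{GJV} I.~Goulden, D.~Jackson, and R.~Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005).
\bibitem{GPS} M.~Gross, R.~Pandharipande, and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).
\bibitem{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).
\bibitem{HR} M.~A.~Hahn and V.~Reda, \emph{Universal piecewise polynomiality for counting curves in toric surfaces}, arXiv:2407.03761.
\bibitem{Herr} L.~Herr, \emph{The log product formula}, Algebra Number Theory 17 (2023).
\bibitem{Hol} D.~Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu 20 (2021).
\bibitem{HPS} D.~Holmes, A.~Pixton, and J.~Schmitt, \emph{Multiplicativity of the double ramification cycle}, Doc. Math. 24 (2019).
\bibitem{KSU} P.~Kennedy-Hunt, Q.~Shafi, and A.~Urundolil Kumaran, \emph{Tropical refined curve counting with descendants}, arXiv:2307.09436.
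\bibitem{LQ} Y.-P.~Lee and F.~Qu, \emph{A product formula for log Gromov--Witten invariants}, J. Math. Soc. Japan 70 (2018).
\bibitem{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem{MR} T.~Mandel and H.~Ruddat, \emph{Descendant log Gromov--Witten invariants for toric varieties and tropical curves}, Trans. Amer. Math. Soc. 373 (2020).
\bibitem{Man} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).
\bibitem{MP} D.~Maulik and R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).
\bibitem{Mik} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\mathbb R^2$}, J. Amer. Math. Soc. 18 (2005).
\bibitem{NR} N.~Nabijou and D.~Ranganathan, \emph{Gromov--Witten theory with maximal contacts}, Forum Math. Sigma 10 (2022).
\bibitem{Pix} A.~Pixton, \emph{DR cycle polynomiality and related results}, preprint (2023).
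\bibitem{RUK} D.~Ranganathan and A.~Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.
\bibitem{Spe} P.~Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.
\bibitem{Stu} B.~Sturmfels, \emph{On vector partition functions}, J. Combin. Theory Ser. A 72 (1995).
\bibitem{Woo} K.~Woods, \emph{Presburger arithmetic, rational generating functions, and quasi-polynomials}, J. Symb. Log. 80 (2015).
\end{thebibliography}

\end{document}
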